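# Threshold-Free and Universal Stabilization of Granovskii–Zhedanov Scars of the XYZ Quantum Spin Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

The Granovskii–Zhedanov (GZ) states form a continuous family of product scars of the spin-$S$ XYZ chain. Bhowmick recently found numerically that a non-Hermitian relaxation term, matched at every site to one GZ state, protects that state against perturbations. That work asked whether a uniform or boundary term can do the same, and whether one mechanism can stabilize the whole family.

We first prove that protection sets in at every relaxation rate $\lambda>0$. For a small extensive perturbation of strength $\mu$, the fidelity per site saturates at $1-O(\mu^2/\lambda^2)$, uniformly in the chain length $N$. We then construct a translation-invariant three-site term whose dark space is exactly the $4NS$-dimensional GZ subspace. Its damping gap is of order $N^{-2}$, which is optimal among finite-range terms. It stabilizes all GZ states and their superpositions at once, and it has an exact Lindblad form that attracts every initial state. Finally, we show that relaxation on two adjacent sites suffices to select any single GZ state.

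## I. Introduction

Quantum many-body scars are nonthermal eigenstates of otherwise thermalizing Hamiltonians. Among the simplest are the elliptic spin helices of the XYZ chain, found by Granovskii and Zhedanov [1] and reviewed in Ref. [2]. For $S=1/2$ they span $2N$ dimensions [3]. For higher spin, exact diagonalization gives $4NS$ [4]. Generic perturbations destroy scars, and general bounds guarantee only a finite lifetime [5].

Dissipation offers a remedy. Boundary reservoirs and non-Hermitian fields can target a single helix of the XXZ chain, or of the spin-1/2 XYZ chain in the Zeno limit [6]. Scar towers with known local annihilators can be embedded in decoherence-free subspaces [7], and singlet scars can be reached by pumping [8].

The closest work is that of Bhowmick [9]. It couples each spin to a relaxation channel along the local direction of one GZ state. Simulations up to $t=15$ show that the fidelity then saturates under perturbations. Uniform stabilizers, boundary stabilizers, and a stabilizer for the entire family are left there as open questions.

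In this work, we prove the saturation for weak perturbations, at all times and for arbitrarily long chains (Sec. III). We then answer the three questions (Secs. IV and V). All results are analytical, and the longer proofs are in the appendices.

## II. Theoretical Framework

We consider a ring of $N$ spins $S\ge1$ with

$$H_0=\sum_{n=1}^N \mathbf S_n\cdot\mathsf J\,\mathbf S_{n+1},\qquad \mathsf J=\mathrm{diag}(\operatorname{dn}q,\,1,\,\operatorname{cn}q).\tag{1}$$

The elliptic modulus obeys $0<\kappa<1$, and $K,K'$ are the quarter periods. A helix closes on the ring when $q=4Kp/m$ in lowest terms and $N=Mm$. We assume $m\ge3$, or equivalently $q\notin2K\mathbb Z$. This excludes only the points $|J_x|=|J_y|=|J_z|$.

For $|\gamma|\le1$ and real $\phi$, define

$$\mathbf B_n=\big(\alpha\operatorname{cn}(nq+\phi),\ \beta\operatorname{sn}(nq+\phi),\ \gamma\operatorname{dn}(nq+\phi)\big),$$

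where $\alpha=\sqrt{1-\gamma^2}$ and $\beta=\sqrt{1-\gamma^2+\kappa^2\gamma^2}$. Let $|0\rangle_n$ be the coherent state along $\mathbf B_n$. The GZ state $\Psi=\bigotimes_n|0\rangle_n$ is an eigenstate of $H_0$ [1]. Its energy is continuous in $(\gamma,\phi)$ and lies in a finite spectrum, so it is a constant $E$. We write $\mathcal G$ for the span of all GZ states and $P$ for the projector onto $\mathcal G$.

The two real parameters combine into one complex parameter. Put

$$\zeta(w)=\operatorname{cn}w+i\operatorname{sn}w,\qquad|\zeta\rangle=e^{\zeta S^-}|{\uparrow}\rangle .$$

The addition formulas give

$$\zeta(u+a)=\frac{\operatorname{cn}u+i\operatorname{sn}u\operatorname{dn}a}{\operatorname{cn}a-i\operatorname{sn}a\operatorname{dn}u}.$$

Take $a=iv$ with $|v|\le K'$ and $\gamma=\operatorname{sn}(v,\sqrt{1-\kappa^2})$. The right side becomes $(\alpha\operatorname{cn}u+i\beta\operatorname{sn}u)/(1+\gamma\operatorname{dn}u)$. At $u=nq+\phi$, this is the stereographic coordinate of $\mathbf B_n$. Analytic continuation in $w=\phi+iv$ then gives $\mathcal G=W_N$, where

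$$W_k=\operatorname{span}_{w}\ |\zeta(w+q)\rangle\otimes\cdots\otimes|\zeta(w+kq)\rangle .\tag{2}$$

Let $\nu_n=S-\mathbf B_n\cdot\mathbf S_n$ count spin flips at site $n$, and let $\mathcal N=\sum_n\nu_n$. Up to a constant, the Hamiltonian of Ref. [9] is

$$H=H_0+(h-i\lambda)\mathcal N+\mu V,\qquad V=\sum_nv_n,\tag{3}$$

where $h$ is the helical field. We allow arbitrary Hermitian $v_n$ on sites $n,\dots,n+r$, with $\|v_n\|\le1$.

## III. Stability Against Perturbations

Let $\psi(t)=e^{-iHt}\Psi$. The finite-ring counterpart of the fidelity used in Ref. [9] is the fidelity per site,

$$f_N(t)=\left[\frac{|\langle\Psi|\psi(t)\rangle|^2}{\langle\psi(t)|\psi(t)\rangle}\right]^{1/N}.$$

Let $\sigma^2=(\langle V^2\rangle_\Psi-\langle V\rangle_\Psi^2)/N$, which is at most $2r+1$.

**Theorem 1.** *Fix $S$, $r$, any real $h$ and any $\lambda>0$. There are positive constants $N_0,\mu_0,C,c$ with the following property. For every GZ state, every $V$, and all $N\ge N_0$, $|\mu|\le\mu_0$ and $t\ge0$, the limit $f_N(\infty)$ exists and*

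$$-\ln f_N(t)\le\frac{\sigma^2\mu^2}{\lambda^2}+C|\mu|^3,\qquad\left|\ln\frac{f_N(t)}{f_N(\infty)}\right|\le C\mu^2e^{-ct}.\tag{4}$$

The proof is in Appendix A. No helical field is needed, and $\lambda$ may be far smaller than the exchange couplings.

For the perturbation $\mu\sum_nS^x_n$ studied in Ref. [9], Eq. (4) gives

$$f_N(t)\ge1-\frac{S\mu^2}{2\lambda^2}-O(|\mu|^3).$$

For this perturbation, the leading term of Eq. (4) becomes exact in the steady state as $\lambda\to\infty$.

The value of $\mu_0$ produced by the proof is exponentially small in $1/\lambda$. The next bound has no smallness condition, but it averages over the perturbation strength. It applies to every stabilizer in this paper.

**Theorem 2.** *Let $H=H'-i\lambda A+\mu V$, with $H'$ and $V$ Hermitian, $A\ge0$ and $\|V\|\le N$. Start from a normalized eigenstate of $H'$ annihilated by $A$. Let*

$$d(\mu)=\frac1{Nt}\int_0^t\langle A\rangle_s\,ds$$

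*be the time-averaged defect density of the normalized state. Then, for all $N$ and all $t,\lambda,R>0$,*

$$\frac1{2R}\int_{-R}^Rd(\mu)\,d\mu\le\frac{\pi R}{2\lambda}.\tag{5}$$

*Proof.* For complex $\mu$, the function $u(\mu)=(Nt)^{-1}\ln\|\psi(t)\|$ is subharmonic, and $u(0)=0$. We have

$$\partial_s\ln\|\psi(s)\|=-\lambda\langle A\rangle_s+(\operatorname{Im}\mu)\langle V\rangle_s .$$

Hence $u\le|\operatorname{Im}\mu|$ everywhere, and $u=-\lambda d$ on the real axis.

In each half-plane, $u-|\operatorname{Im}\mu|$ is subharmonic and bounded above. It is therefore at most the Poisson integral of $-\lambda d$. Averaging over the circle $|\mu|=R$ gives

$$0=u(0)\le\frac{2R}\pi-\lambda\int_{-\infty}^{\infty}\frac{d(x)}{\pi^2x}\ln\left|\frac{R+x}{R-x}\right|dx .$$

The kernel is positive, and it is at least $2/(\pi^2R)$ for $|x|<R$. Since $d\ge0$, Eq. (5) follows. ∎

## IV. Uniform and Boundary Stabilizers

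### A. One uniform term for the entire family

The shift $w\to w+q$ shows that the GZ family spans the same space $W_3$ on any three consecutive sites. Let $Q_n$ project onto $W_3^\perp$ on sites $n,n+1,n+2$, and define

$$H_{\rm u}=H_0-i\lambda A,\qquad A=\sum_{n=1}^NQ_n .\tag{6}$$

This operator is translation invariant and contains neither $\gamma$ nor $\phi$. Let $\Delta_N$ be the smallest nonzero eigenvalue of $A$.

**Theorem 3.**

*(a) $\ker A=\mathcal G$, and $\dim\mathcal G=4NS$.*

*(b) $c/N^2\le\Delta_N\le C/N^2$, where $c,C>0$ depend only on $S,\kappa,q$.*

*(c) Let $A'=\sum_na_n$ have kernel $\mathcal G$, with terms $0\le a_n\le1$ of fixed range. Then the gap of $A'$ is $O(N^{-2})$. For even $N$, no such $A'$ consists of nearest-neighbor terms.*

The proof is in Appendices B and C. Frustration-free models built from spin-1/2 triangles are known to have product ground states [10], and inverse-square upper bounds are typical of gapless frustration-free chains [11]. The main points of Theorem 3 are the absence of any other dark state and the matching lower bound. The XYZ chain has no continuous symmetry from which either would follow.

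**Corollary.** *For every $\lambda>0$ and every initial vector $\psi$,*

$$\big\|e^{-i(H_{\rm u}-E)t}\psi-P\psi\big\|\le e^{-\lambda\Delta_Nt}\|\psi\|.\tag{7}$$

*Now add a Hermitian perturbation, possibly time dependent, of norm at most $v<\lambda\Delta_N/2$. For any initial state in $\mathcal G$, the leakage $p=1-\langle P\rangle$ obeys*

$$p(t)\le2\left(\frac{v}{\lambda\Delta_N}\right)^2\quad\text{for all }t\ge0.\tag{8}$$

*Proof.* Both $H_0$ and $A$ commute with $P$, and $A\ge\Delta_N(1-P)$. This gives Eq. (7).

With the perturbation, differentiating the normalized weight gives

$$\dot p\le2v\sqrt{p(1-p)}-2\lambda\Delta_N\,p(1-p).$$

Starting from zero, $p$ cannot pass the smaller root of $p(1-p)=(v/\lambda\Delta_N)^2$. That root is below $1/2$, which gives Eq. (8). ∎

Thus $H_{\rm u}$ removes everything outside $\mathcal G$ on a time scale $N^2/\lambda$, and it preserves every superposition inside $\mathcal G$. A perturbation can still move the state within $\mathcal G$.

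For an extensive perturbation, Eq. (8) requires $\lambda\gtrsim|\mu|N^3$. Local protection does not require $\lambda$ to grow with $N$. By Theorem 2, the probability that three consecutive spins lie outside $W_3$ is at most $\pi R/2\lambda$, averaged over position, time and $|\mu|\le R$.

### B. Relaxation on two sites

A single GZ state can be selected by damping only the two ends of one bond.

**Theorem 4.** *Let $H_{\rm b}=H_0+h\mathcal N-i\lambda(\nu_1+\nu_2)$, with $h$ real and $\lambda>0$. Then $e^{-i(H_{\rm b}-E)t}\to|\Psi\rangle\langle\Psi|$ as $t\to\infty$.*

*Proof.* We use a site-by-site propagation argument, as in Ref. [12]. The space $\Psi^\perp$ is invariant, and no eigenvalue has positive imaginary part. It suffices to show that any eigenvector $\psi$ with a real eigenvalue is proportional to $\Psi$.

Such a vector has $\langle\nu_1+\nu_2\rangle=0$, so sites 1 and 2 are in $|0\rangle$. Suppose that sites $1,\dots,n$ are in $|0\rangle$, with $2\le n<N$. Project the eigenvalue equation onto $|0\rangle$ at site $n-1$ and onto the one-flip state $|1\rangle$ at site $n$. This gives

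$$\big[(\mathsf J\mathbf e)\cdot\mathbf S_{n+1}+S\,(\mathsf J\mathbf e)\cdot\mathbf B_{n-1}\big]\psi=0,\qquad\mathbf e=\langle1|\mathbf S_n|0\rangle .$$

The vector $\mathbf e$ is nonzero and obeys $\mathbf e\cdot\mathbf e=0$. The kernel of $\mathsf J$ contains at most multiples of $\hat z$, so $\mathsf J\mathbf e\neq0$.

A nonzero complex spin component is similar to $S^+$ or to a multiple of $S^z$. Its eigenspaces are therefore one-dimensional. Since $\Psi$ obeys the same equation, the kernel of the bracket is spanned by $|0\rangle_{n+1}$. Induction on $n$ completes the proof. ∎

At $h=0$, one damped site is generally insufficient, because the mirror image of $\Psi$ about that site is also undamped.

## V. Lindbladian Description

Non-Hermitian evolution describes an open system conditioned on the absence of jumps. The uniform stabilizer also works without this conditioning. Let $a,b$ label an orthonormal basis of sites $n,n+1,n+2$, and set

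$$L_{nab}=\frac{|a\rangle\langle b|\,Q_n}{(2S+1)^{3/2}},\qquad\dot\rho=-i[H_0,\rho]+2\lambda\sum_L\Big(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\Big).\tag{9}$$

The no-jump Hamiltonian is exactly $H_{\rm u}$. These jumps follow the measure-and-randomize scheme of Ref. [13], and the proof below uses the invariant-subspace criterion of Ref. [14].

**Theorem 5.** *For every $\lambda>0$, each density matrix supported on $\mathcal G$ is stationary under Eq. (9). Moreover, $\operatorname{Tr}P\rho(t)\to1$ for every initial state.*

*Proof.* Stationarity follows from $LP=0$ and $H_0P=EP$.

Put $\bar P=1-P$. The block $\varrho=\bar P\rho\bar P$ obeys Eq. (9) with $L\rho L^\dagger$ replaced by $\bar PL\varrho L^\dagger\bar P$. Its trace decreases at the rate $2\lambda\sum_L\operatorname{Tr}PL\varrho L^\dagger$.

Suppose the trace does not tend to zero. The time averages of $\varrho$ then have a nonzero stationary limit point $\varrho_*$, with support $U\perp\mathcal G$. Constancy of its trace gives $PLU=0$. Taking the expectation of the stationary equation in $\ker\varrho_*$ gives $\bar PLU\subset U$. So $U$ is invariant under $XQ_n$ for every operator $X$ on the same three sites.

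By Theorem 3(a), some $Q_n$ is nonzero on $U$, say $Q_1$. Choosing $X$ of rank one shows that $U\supset\mathcal H_{1\ldots3}\otimes\chi$ for some $\chi\ne0$. Here $\mathcal H_{1\ldots k}$ is the full space of the first $k$ sites.

Suppose that $U\supset\mathcal H_{1\ldots k}\otimes\chi$, with $3\le k<N$. By Lemma 1 below, $\dim W_2=8S<(2S+1)^2$. We may therefore put sites $k-1,k$ in a state orthogonal to $W_2$. On such vectors $Q_{k-1}$ acts as the identity. Applying rank-one operators $X$ gives $U\supset\mathcal H_{1\ldots k+1}\otimes\chi'$ with $\chi'\neq0$.

By induction, $U$ is the whole Hilbert space. This contradicts $U\perp\mathcal G$. ∎

## VI. Conclusion

We have proved that spin relaxation of any strength protects a GZ state against sufficiently weak extensive perturbations, for all times and uniformly in the chain length. We have also shown that the stabilizer need not follow the spin texture. One uniform three-site term stabilizes exactly the GZ subspace with the optimal gap scaling, and two damped sites suffice to select one member of the family.

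Several limitations remain. The constant $\mu_0$ in Theorem 1 is far below the value $\mu=0.3$ simulated in Ref. [9]. The constants in Theorem 3 depend on the period $m$. Theorems 4 and 5 concern the unperturbed chain and give no rate. Convergence under Eq. (9) may be slow at weak damping, as has been observed for singlet pumping [8].

## Appendix A: Proof of Theorem 1

We use a space-time polymer expansion modeled on Yarotsky's treatment of Hermitian ground states [15]. His theorem requires a relative bound below one. Here the exchange term is arbitrarily large compared with the damping, and we control it by a conformal resummation.

### 1. Local form

Let $b_n=\mathbf S_n\cdot\mathsf J\mathbf S_{n+1}$. Since $\Psi$ is an eigenstate, there are vectors $\chi_n\perp|0\rangle_n$ such that

$$b_n|00\rangle=e_n|00\rangle+|\chi_n,0\rangle-|0,\chi_{n+1}\rangle .$$

Put $x_n=|\chi_n\rangle\langle0|+\text{h.c.}$ and $k_n=b_n-e_n-x_n+x_{n+1}+h\nu_n$. Then $k_n$ is Hermitian, $k_n|00\rangle=0$, and $\sum_nk_n=H_0-E+h\mathcal N$. Also $\|k_n\|\le J$ for a constant $J(S,h)$. Hence

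$$\pm k_n\le J(\nu_n+\nu_{n+1}).\tag{A1}$$

We call $\Psi$ the vacuum. The squared norm $Z=\langle\psi(t)|\psi(t)\rangle$ is the vacuum amplitude over the time interval $[-t,t]$, with generator

$$-\lambda\mathcal N\mp i\Big(\sum_nk_n+\mu V\Big).$$

The upper sign applies at negative times. Inserting $|\Psi\rangle\langle\Psi|$ at time zero gives $Z'=|\langle\Psi|\psi(t)\rangle|^2$. Both amplitudes extend to entire functions of $\mu$. They are unchanged if we lengthen the interval and switch $V$ off outside $[-t,t]$.

Divide time into slabs $[s\tau,(s+1)\tau]$. Divide the ring into at least twelve blocks $B_j$, with lengths between $\ell$ and $2\ell$, where $\ell\ge r$. This is possible for $N\ge N_0=12\ell$.

In the *cell* $x=(j,s)$, replace $k_n$ by $z_xk_n$ and $\mu v_n$ by $y_xv_n$, for $n\in B_j$. Consider the domain

$$|\operatorname{Im}z_x|<\delta=\frac\lambda{2J},\qquad|y_x|<\rho=\frac1{2\ell\tau}.\tag{A2}$$

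By Eq. (A1), the Hermitian part of the generator is at most $2\ell\sum_x|y_x|$, summed over the current slab. The evolution therefore has norm at most $e^{b}$, where $b$ is the number of cells with $y_x\ne0$. The same bound holds on any subset of sites, keeping only terms supported there.

### 2. Resummation

The function $\varphi(\xi)=(4\delta/\pi)\operatorname{artanh}\xi$ maps the unit disc onto the strip $|\operatorname{Im}z|<\delta$. Let $\xi_*\in(0,1)$ solve $\varphi(\xi_*)=1$. For $F$ bounded and analytic in the strip, define

$$\Lambda F=\sum_{i<\ell}\xi_*^i\,[\xi^i]F(\varphi(\xi))=\sum_{k<\ell}a_k\,[z^k]F(z),\tag{A3}$$

where brackets denote Taylor coefficients. The coefficients of $\varphi$ are nonnegative, so $0\le a_k\le1$ and $a_0=1$. Cauchy's estimate gives

$$|F(1)-\Lambda F|\le\eta\sup|F|,\qquad\eta=\frac{\xi_*^\ell}{1-\xi_*}.$$

Assume $\eta\le1$ and $|\mu|\le\mu_1=\eta\rho/2$. In each cell, split evaluation at $(z,y)=(1,\mu)$ into two functionals:

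- The *good* part is $F\mapsto\Lambda F(\cdot,0)$. Its norm on the domain (A2) is at most $2$.
- The *bad* part is the remainder. Its norm is at most $\eta+|\mu|/(\rho-|\mu|)\le2\eta$, and it annihilates constants.

In the Dyson series, a good cell contains no $v_n$ and fewer than $\ell$ insertions of $k_n$. In each term, one of its bonds is therefore unused.

At the start of each cell, also insert the vacuum projector of its block plus the complementary projector. Call the cell *occupied* if the complement is chosen. Call it *marked* if it is bad or occupied. Then $Z$ is a sum of weights $w$ over configurations of marked cells.

### 3. Factorization

Suppose the five cells $j-2,\dots,j+2$ of a slab are good. In each Dyson term, choose an unused bond in cell $j-1$ and another in cell $j+1$. They enclose an interval $I\supset B_j$ that is decoupled from the rest during this slab. Only the damping and insertions of $k_n$ act on $I$. Two consequences follow.

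(i) If all five cells are unmarked, $I$ starts in its vacuum, which every $k_n$ annihilates. No insertion then touches $B_j$ in a nonzero term.

(ii) If cell $j$ is occupied, $I$ stays orthogonal to its vacuum. The damping on $I$ then contributes a factor at most $e^{-\lambda\tau}$.

Define the *halo* of a marked set as the cells within two blocks of it in the same slab. By (i), all insertions lie in the halo, and all other blocks stay in the vacuum.

Call two cells adjacent if $|j-j'|\le5$ and $|s-s'|\le1$. Consider the halos of two different connected components of the marked set. No insertion meets both, and no block passes directly from one to the other. The weight therefore factorizes over the components, which we call polymers.

### 4. Weight estimate

Take a polymer with $n$ cells, of which $b$ are bad. Call an occupied cell *isolated* if its slab has no bad cell within two blocks of it. Choose a maximal family of isolated cells that are at least five blocks apart within each slab. If this family has $g$ members, then

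$$n\le5b+9g .$$

For each member $(j,s)$, use the last form of Eq. (A3) in cells $j-1,j,j+1$, and expand only their $k_n$ in a Dyson series. The sum over the positions and times of these insertions costs at most $(1+2\ell J\tau)^{3\ell}$. By (ii), each member therefore contributes at most

$$\theta=(1+2\ell J\tau)^{3\ell}e^{-\lambda\tau}.$$

Outside the decoupled intervals, the remaining evolution factors have total norm at most $e^b$. The functionals act trivially outside the halo, which has at most $5n$ cells. Hence

$$|w|\le2^{5n}(2e\eta)^b\,\theta^g .$$

Given $\epsilon\in(0,1)$, first choose $\ell$ so that $2e\eta\le\epsilon^5$. Then choose $\tau$ so that $\theta\le\epsilon^9$. We obtain $|w|\le(32\epsilon)^n$.

### 5. The fidelity

The cell graph has bounded degree, and each marked cell has three possible labels. For a sufficiently small absolute constant $\epsilon$, the sum of $|w|e^{2n}$ over polymers containing or adjacent to a given cell is thus at most one.

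The Kotecký–Preiss theorem [16] now applies. It expresses $\ln Z$ as a sum over connected clusters $X$ of polymers. The cluster weights $w^T(X)$ are analytic in $|\mu|<\mu_1$ and depend only on the polymers in $X$. They satisfy

$$\sum_{X\ni x}|w^T(X)|\,e^{|X|}\le1\tag{A4}$$

for every cell $x$, where $|X|$ counts cells.

The expansion of $Z'$ omits precisely the polymers with an occupied cell in the slab $[0,\tau]$. So $G_t(\mu)=N^{-1}(\ln Z-\ln Z')$ involves only clusters meeting that slab. Equation (A4) gives $|G_t|\le1$.

All polymer weights vanish at $\mu=0$. By continuity, $G_t=-\ln f_N(t)$ for real $\mu$. Since this is nonnegative, $G_t(0)=G_t'(0)=0$.

First-order perturbation theory gives the coefficient of $\mu^2$:

$$\frac1N\left\|\int_0^te^{-s(\lambda\mathcal N+i\sum_nk_n)}\,(V-\langle V\rangle_\Psi)\Psi\,ds\right\|^2\le\frac{\sigma^2}{\lambda^2}.\tag{A5}$$

The inequality holds because $\Psi^\perp$ is invariant and $\mathcal N\ge1$ on it. For $|\mu|\le\mu_0=\mu_1/2$, Cauchy's estimate bounds all higher orders by $2|\mu/\mu_1|^3$. This proves the first part of Eq. (4).

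For $t'>t$, a cluster contributing to $G_t-G_{t'}$ must join the slab $[0,\tau]$ to a time outside $[-t,t]$. It has at least $t/\tau$ cells. Equation (A4) and the Schwarz lemma give

$$|G_t-G_{t'}|\le2|\mu/\mu_1|^2e^{-t/\tau},$$

which proves the second part. ∎

For an on-site field, $(V-\langle V\rangle_\Psi)\Psi$ has $\mathcal N=1$. At $t=\infty$, the ratio of the two sides of Eq. (A5) then tends to one as $\lambda\to\infty$.

## Appendix B: The Dark Space

We work on the torus $\mathbb T=\mathbb C/(4K\mathbb Z+4iK'\mathbb Z)$. There $\zeta+\zeta^{-1}=2\operatorname{cn}$ has degree four, so $\zeta$ has degree two.

Let $\zeta_n(w)=\zeta(w+nq)$, and let $D_n$ be its divisor of poles. The sums of the points of $D_n$ and $D_{n+1}$ differ by $2q$, which is not a period. By Abel's theorem, $D_n$ and $D_{n+1}$ are inequivalent.

Let $L(D)$ be the space of elliptic functions with poles bounded by $D$. By the Riemann–Roch theorem, $\dim L(D)=\deg D$ when $\deg D>0$. Also $L(D)=0$ when $D$ has degree zero and is not principal.

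Put $d=2S$. We identify vectors on $k$ sites with linear functionals on polynomials of degree at most $d$ in each of $k$ variables. The identification is chosen so that a product of coherent states $|\zeta_n\rangle$ is evaluation at $(\zeta_1,\dots,\zeta_k)$.

### 1. Dimension

**Lemma 1.** *For $k\ge2$, these polynomials evaluated at $\zeta_1,\dots,\zeta_k$ span $L(dD_1+\dots+dD_k)$. Hence $\dim W_k=4Sk$.*

*Proof.* We use the classical base-point-free pencil trick. For any divisor $D$,

$$L(D)\cap\zeta_nL(D)=\zeta_nL(D-D_n).$$

Suppose that $\deg D>2$, or that $\deg D=2$ and $D$ is inequivalent to $D_n$. Then $L(D)+\zeta_nL(D)$ has dimension $\deg D+2$, so it equals $L(D+D_n)$.

Start from $L(D_1)=\operatorname{span}\{1,\zeta_1\}$. Apply this step first with $n=2$, and then with the remaining factors in any order. ∎

### 2. Three-site constraints suffice

**Lemma 2.** *For $k\ge3$, $(W_k\otimes\mathbb C^{d+1})\cap(\mathbb C^{d+1}\otimes W_k)=W_{k+1}$.*

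*Proof.* The inclusion of $W_{k+1}$ is clear, so it suffices to bound the dimension of the intersection.

Let $D=d(D_2+\dots+D_k)$, which has degree $a=2d(k-1)\ge8$. Let $\mathcal P$ be the space of polynomials $F(x,y)$ of degree at most $d$ in each variable, with coefficients in $L(D)$. Its dimension is $(d+1)^2a$.

By Lemma 1, a vector in the intersection defines a functional on $\mathcal P$. This functional vanishes on

$$R_1=\{F:F(\zeta_1,y)=0\},\qquad R_2=\{F:F(x,\zeta_{k+1})=0\}.$$

Lemma 1 also gives

$$\dim R_i=(d+1)^2a-(d+1)(a+2d)=d(d+1)(a-2).$$

An element of $R_1\cap R_2$ factors as $(x-\zeta_1)(y-\zeta_{k+1})G$, where $G$ has degree at most $d-1$ in each variable. At each point of $\mathbb T$, the minimal order of the coefficients is additive under products of polynomials (Gauss's lemma). The coefficients of $G$ therefore lie in $L(D-D_1-D_{k+1})$. Thus $\dim(R_1\cap R_2)\le d^2(a-4)$.

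The codimension of $R_1+R_2$ is consequently at most

$$(d+1)^2a-2d(d+1)(a-2)+d^2(a-4)=a+4d=\dim W_{k+1}.\qquad∎$$

By induction, the projectors $Q_n$ inside an interval of $k\ge3$ sites have common kernel $W_k$. The two projectors that close the ring also annihilate $W_N$, because $Nq$ is a period. This proves Theorem 3(a).

### 3. Two-site constraints do not suffice

Suppose that $N$ is even and that $A'$ in Theorem 3(c) has nearest-neighbor terms. Each term annihilates $W_2$.

The identity $\zeta(2K+2iK'-w)=\zeta(w)$ shows that $W_2$ contains $|\zeta_2\rangle|\zeta_1\rangle$ as well as $|\zeta_1\rangle|\zeta_2\rangle$. The alternating product state therefore lies in $\ker A'=\mathcal G$. Hence $|\zeta_1\rangle|\zeta_2\rangle|\zeta_1\rangle\in W_3$ for all $w$.

By the proof of Lemma 1, these vectors span $12S$ dimensions, so they span $W_3$. Every vector of $W_3$ is then symmetric in its outer sites. This forces $\zeta(w+2q)=\zeta(w)$, which contradicts $q\notin2K\mathbb Z$. ∎

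## Appendix C: The Damping Gap

Group the ring into $M\ge2$ unit cells of $m$ sites, and put $\Phi(w)=|\zeta_1\rangle\otimes\cdots\otimes|\zeta_m\rangle$. Then $W_{km}$ is the span of the vectors $\Phi(w)^{\otimes k}$. Let $P_k$ be its projector, and let $\hat\Phi=\Phi/\|\Phi\|$. All constants below depend only on $S,\kappa,q$.

### 1. Reduction to an all-to-all problem

Let $\Pi_{ij}=1-P_2$ act on cells $i,j$, and let $X_{ij}$ swap these cells. Define

$$\mathcal A_M=\sum_{i<j}\Pi_{ij}.$$

By Appendix B, its kernel is $\mathcal G$. Denote its gap by $\Gamma_M$.

The sum of the $Q_n$ inside two adjacent cells has the same kernel as $\Pi_{i,i+1}$. It therefore dominates $c_0\Pi_{i,i+1}$ for some $c_0>0$. Each $Q_n$ occurs in at most two such sums, so $A\ge\frac{c_0}2\sum_{i<M}\Pi_{i,i+1}$.

Since $W_{2m}$ is symmetric, $\Pi_{ij}\ge(1-X_{ij})/2$. Moving cell $j$ next to cell $i$ by adjacent swaps gives

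$$\|\Pi_{ij}\psi\|\le\|\Pi_{i,i+1}\psi\|+\sum_{l=i+1}^{j-1}\|(1-X_{l,l+1})\psi\|\le2\sum_{l=i}^{j-1}\|\Pi_{l,l+1}\psi\|.$$

Squaring and summing over pairs yields $\mathcal A_M\le2M^3\sum_l\Pi_{l,l+1}$. Therefore

$$\Delta_N\ge\frac{c_0\,\Gamma_M}{4M^3}.\tag{C1}$$

For the lower bound in Theorem 3(b), it remains to show that $\Gamma_M\ge cM$.

### 2. An approximate resolution of the identity

By Lemma 1, the components of $\Phi$ span a complete linear system of degree $4Sm\ge3$. Such a system embeds $\mathbb T$ in projective space. By compactness,

$$|\langle\hat\Phi(w)|\hat\Phi(w')\rangle|\le e^{-c\operatorname{dist}(w,w')^2}.\tag{C2}$$

The induced area form is $\omega=g\,d^2w/\pi$, where

$$g=\partial\bar\partial\ln\|\Phi\|^2=2S\sum_{n=1}^m\frac{|\zeta_n'|^2}{(1+|\zeta_n|^2)^2}.$$

The function $g$ is smooth, positive and doubly periodic. Each $\zeta_n$ has degree two, so $\int\omega=4Sm$.

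**Lemma 3.** *The operator $T_k=k\int\omega\,(|\hat\Phi\rangle\langle\hat\Phi|)^{\otimes k}$ satisfies $\|T_k-P_k\|=O(k^{-1/4})$.*

This is a weak form of Bergman-kernel asymptotics [17]. On a torus it has a direct proof.

*Proof.* The range of $T_k$ lies in $W_{km}$, and $\operatorname{Tr}T_k=4Smk=\operatorname{Tr}P_k$. Hence

$$\operatorname{Tr}(T_k-P_k)^2=\operatorname{Tr}T_k^2-4Smk .$$

Near any point $w$, rescale $\Phi$ holomorphically and choose a local coordinate $z$ so that

$$\Phi=e_0+ze_1+z^2u(z),\tag{C3}$$

where $e_0,e_1$ are orthonormal and $u(z)$ is orthogonal to both. With $b=\|u(0)\|^2-\frac12$, we have

$$\ln\|\Phi\|^2=|z|^2+b|z|^4+O(|z|^5),\qquad\omega=\big(1+4b|z|^2+O(|z|^3)\big)\frac{d^2z}\pi .$$

The squared overlap of $\hat\Phi$ with $e_0$ is $\|\Phi\|^{-2}$. Laplace's method and Eq. (C2) give, uniformly in $w$,

$$k\int\omega(w')\,|\langle\hat\Phi(w)|\hat\Phi(w')\rangle|^{2k}=1+\frac{2b(w)}k+O(k^{-3/2}).$$

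The expansion of $\omega$ also shows that $4b=g^{-1}\partial\bar\partial\ln g$, an expression independent of the coordinate. Since $\ln g$ is periodic, $\int b\,\omega=0$. Thus $\operatorname{Tr}T_k^2=4Smk+O(k^{-1/2})$, and the lemma follows. ∎

### 3. Removing one cell

**Lemma 4.** *Let $\psi\perp\mathcal G$ be a unit vector that is symmetric in all $M$ cells. Then*

$$M\langle\psi|1\otimes P_{M-1}|\psi\rangle\le1+CM^{-1/4}.$$

*Proof.* Put $k=M-1$, and define

$$f(w)=\big(1\otimes\langle\hat\Phi(w)|^{\otimes k}\big)\psi,\qquad\chi=(1\otimes T_k)\psi=k\int\omega\,f\otimes\hat\Phi^{\otimes k}.$$

Let $a=\langle\psi|\chi\rangle=k\int\omega\,\|f\|^2$.

The overlap $\langle\Phi^{\otimes M}|\psi\rangle$ vanishes identically. Its value and first derivative, together with the symmetry of $\psi$, show that $f(w)$ is orthogonal to $e_0$ and $e_1$ in Eq. (C3). Hence

$$|\langle f(w)|\hat\Phi(w')\rangle|\le C\|f(w)\|\operatorname{dist}(w,w')^2 .\tag{C4}$$

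Let $P_{\rm sym}$ project onto the fully symmetric vectors. Since $\psi$ is symmetric, $a^2\le\langle\chi|P_{\rm sym}|\chi\rangle$. Since $\chi$ is symmetric in its last $k$ cells, this becomes

$$Ma^2\le\|\chi\|^2+k\langle\chi|X_{12}|\chi\rangle .$$

The first term is at most $\|T_k\|a$. With primes denoting evaluation at $w'$, the second term is

$$k^3\iint\omega\,\omega'\,\langle f|\hat\Phi'\rangle\langle\hat\Phi|f'\rangle\langle\hat\Phi|\hat\Phi'\rangle^{k-1}.$$

Apply Eqs. (C2) and (C4), together with $2\|f\|\|f'\|\le\|f\|^2+\|f'\|^2$. The integral of $\operatorname{dist}^4e^{-c(k-1)\operatorname{dist}^2}$ is $O(k^{-3})$, so this term is $O(a/k)$.

We obtain $Ma\le\|T_k\|+O(1/k)$. Lemma 3 gives both $\|T_k\|\le1+O(k^{-1/4})$ and $P_k\le(1+O(k^{-1/4}))T_k$, which proves the claim. ∎

### 4. Lower bound

The operator $\mathcal A_M$ commutes with permutations of the cells. We treat the symmetric subspace and its complement separately.

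On the complement, $\sum_{i<j}(1-X_{ij})\ge M$. This is the spectral gap of random transpositions [18]. Hence $\mathcal A_M\ge M/2$ there.

On the symmetric subspace we induct on $M$, in the manner of Ref. [19]. Summing the copies of $\mathcal A_{M-1}$ obtained by omitting one cell gives $(M-2)\mathcal A_M$. Each copy is at least $\Gamma_{M-1}(1-P_{M-1})$. For $\psi$ as in Lemma 4,

$$(M-2)\langle\psi|\mathcal A_M|\psi\rangle\ge\Gamma_{M-1}\big(M-1-CM^{-1/4}\big).$$

Combining the two sectors gives

$$\frac{\Gamma_M}{M-1}\ge\min\left\{\frac12,\ \frac{\Gamma_{M-1}}{M-2}\big(1-2CM^{-5/4}\big)\right\}.$$

Every $\Gamma_M$ is positive, and $\sum_MM^{-5/4}$ converges. Iterating from a sufficiently large $M$ gives $\Gamma_M\ge cM$. Equation (C1) then yields $\Delta_N\ge c'/N^2$.

### 5. Upper bound

Let $A'=\sum_na_n$ be as in Theorem 3(c). Take $e_0,e_1$ from Eq. (C3). Let $\chi_j$ be $e_0^{\otimes M}$ with its $j$th factor replaced by $e_1$.

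Both $e_0^{\otimes M}$ and its derivative $\sum_j\chi_j$ lie in $\mathcal G$, so each $a_n$ annihilates them. In particular, $a_n\chi_j=0$ unless cell $j$ meets the support of $a_n$.

The spin wave $\chi=\sum_je^{2\pi ij/M}\chi_j$ is orthogonal to all symmetric vectors, and hence to $\mathcal G$. Its squared norm is $M$. For any cell $j_0$ meeting the support of $a_n$,

$$a_n\chi=\sum_j\big(e^{2\pi ij/M}-e^{2\pi ij_0/M}\big)a_n\chi_j .$$

A bounded number of terms contribute, each with a coefficient $O(1/M)$. Using this on both sides of the matrix element gives $\langle\chi|a_n|\chi\rangle=O(M^{-2})$.

Summing over $n$ and dividing by $\|\chi\|^2$ shows that the gap of $A'$ is $O(N^{-2})$. Taking $A'=A$ gives the upper bound in part (b), which completes the proof of Theorem 3. ∎
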